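\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[top=3.5cm,bottom=3.5cm,left=3cm,right=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{alem}{Lemma}
\renewcommand{\thealem}{A.\arabic{alem}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\toP}{\stackrel{P}{\to}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\law}{\operatorname{Law}}

\begin{document}
\title[A Time Change with Estimated Parameters]{A Time Change with Estimated Parameters for\\ Point Processes in Large Populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider one path of a point process that counts events in a large population, and a parametric model for its conditional intensity. Can, Khmaladze and Laeven (2026) showed that a unitary transformation of the fitted martingale has a model-free weak limit on proper subintervals of the observation window, under a bounded variation assumption. We first prove this convergence on the whole window and in weighted norms. The extra assumption reduces to a lower bound on the limiting intensity, and disappears if the transformation uses the observed intensity. We then pass from weak convergence to convergence in total variation. For Hellinger differentiable models with an efficient estimator, we construct a randomized time change that turns the events, with probability tending to one, into the points of a standard Poisson process. The associated test process agrees to first order with the unitary transformation. Consequently every statistic of the transformed events, continuous or not, is asymptotically distribution-free, and the test process approaches its Gaussian target at the exact rate $n^{-1/2}\log n$.\\[2mm]
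\noindent\textbf{Keywords:} Population point processes; random time change; unitary transformation; total variation; goodness-of-fit testing.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Parametric models for the conditional intensity of a point process are a basic tool in survival analysis, demography and reliability theory \citep{abgk}. When the intensity is completely specified, testing its fit is a solved problem. Measured on the time scale of their compensator, the events form a standard Poisson process \citep{meyer,papangelou}, so \emph{every} statistic of the rescaled events has a known null distribution. This is no longer true, even asymptotically, once the compensator contains estimated parameters.

\citet{ckl}, henceforth CKL, recover part of what is lost. Building on \citet{khm16}, they apply a unitary transformation to the point process minus its fitted compensator; see also \citet{khm20}. Their main result, Theorem~4.2, states that as the population size $n$ grows, the transformed process converges weakly to a standard Gaussian process on $[0,S]$, for each $S$ smaller than the observation horizon. It requires classical smoothness conditions A1--A3 and an assumption A4 on the variation of the true and estimated transformations. It thus calibrates fixed continuous functionals of a restricted path. It does not cover statistics on the full window, unbounded weights, or statistics that examine finer and finer scales as $n$ grows, such as scans and extreme gaps.

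In this paper we strengthen that theorem in two steps. First, we show that the process of CKL converges on the whole window and in weighted norms (Theorem~\ref{thm:whole}). Of A4 we retain only one consequence, a positive lower bound on the limiting intensity. If the transformation is built from the observed intensity, even this is unnecessary.

Second, we restore the time change theorem itself. We add to the estimator a normal vector with the estimator's own asymptotic covariance, and prove that the entire rescaled point process converges to a standard Poisson process \emph{in total variation} (Theorem~\ref{thm:tv}). We then realize the unitary transformation as a further, piecewise linear, time change that preserves the Poisson law exactly. The resulting test process is asymptotically equivalent to that of CKL, so the added noise has no first-order effect on it, while all statistics of the transformed events are calibrated simultaneously (Theorem~\ref{thm:main}). These results need only one derivative of the intensity, in the Hellinger sense. The score may be unbounded, and the intensity may vanish or be unbounded.

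Several earlier approaches are related to ours. The martingale transformation of \citet{khm81} has been applied to population processes in \citet[Section~VI.3.3]{abgk} and \citet{sun}, and to long stationary records in \citet{bcl}. These works establish weak convergence. The idea of undoing estimation by randomization goes back to \citet{durbin}; \citet{liese} use it to obtain a Brownian bridge as the weak limit of an estimated empirical process. Residuals evaluated at one posterior draw are exactly standard when the true parameter is itself drawn from the prior; see \citet{johnson07}, \citet{gosselin} and \citet{covington}, and \citet{johnson04} for the frequentist limit of a chi-square statistic. \citet{barber} obtain total variation guarantees for arbitrary statistics by resampling from the model conditionally on a perturbed estimator. Our result holds at a fixed true parameter and involves no resampling from the model. To our knowledge, it is the first total variation form of the time change theorem with estimated parameters in this setting.

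Section~\ref{sec:point} states the assumptions. Section~\ref{sec:uni} treats the unitary transformation on the whole window, and Section~\ref{sec:time} the time change. Section~\ref{sec:gof} combines the two, and Section~\ref{sec:ex} discusses examples. Appendix~A contains the proofs. Appendix~B shows that the conditions of Theorem~\ref{thm:whole} follow from those of CKL and that its two side conditions cannot be omitted.

\section{Point Processes, Regularity, and Parametric Estimation}\label{sec:point}

We choose the unit of time so that the observation window is $[0,1]$. For each $n$, let $N_n$ be a simple counting process on $[0,1]$, adapted to a filtration that satisfies the usual conditions and may carry further information, such as censoring. Let $\Theta\subset\R^m$ be open. For $\theta\in\Theta$, let $\lambda_{n,\theta}$ be a nonnegative predictable process with integrable paths, jointly measurable with $\theta$, and put $\Lambda_{n,\theta}(t)=\int_0^t\lambda_{n,\theta}(s)\,\dd s$. Unless stated otherwise, we work under the null hypothesis that $N_n$ has intensity $\lambda_n:=\lambda_{n,\theta_0}$ for some $\theta_0\in\Theta$. We write
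\[
M_n=N_n-\Lambda_{n,\theta_0},\qquad \theta_{n,h}=\theta_0+h/\sqrt n,\qquad \one_t=\one_{[0,t]}.
\]
The space $L^2=L^2([0,1],\dd t)$ has inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Time integrals without limits are over $[0,1]$. Linear operations act componentwise on vectors of functions.

The following are the parts of CKL's Assumptions A1--A3 that we use.

\medskip
\textbf{A1.} There are a ball $\Theta_0$ around $\theta_0$ and random variables $\kappa_n=O_P(1)$ such that, with probability tending to one, $\log\lambda_{n,\theta}(t)$ has continuous $\theta$-derivatives of orders one to three, bounded by $\kappa_n$ on $[0,1]\times\Theta_0$.

\medskip
\textbf{A2.} For each $\theta\in\Theta_0$ there are deterministic functions $\alpha_\theta,\beta_\theta$ such that $\partial_\theta\log\lambda_{n,\theta}\toP\alpha_\theta$ and $\lambda_{n,\theta}/n\toP\beta_\theta$, uniformly on $[0,1]$.

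\medskip
\textbf{A3.} With $\alpha=\alpha_{\theta_0}$ and $\beta=\beta_{\theta_0}$, the matrix $\Gamma=\int\alpha\alpha^\top\beta\,\dd t$ is positive definite.

\medskip
Our total variation results hold under the weaker conditions B1--B3 below.

\medskip
\textbf{B1.} There is a deterministic integrable $\beta\ge0$ with $\int|\lambda_n/n-\beta|\,\dd t\toP0$.

\medskip
Put $B(t)=\int_0^t\beta(s)\,\dd s$ and $b=B(1)$, and let $\langle\cdot,\cdot\rangle_B$ and $\|\cdot\|_B$ refer to $L^2(B)$. For $\varphi\in L^2(B)$, define
\[
\xi_n(\varphi)=\int\varphi\sqrt{\beta/\lambda_n}\,\dd M_n,
\]
with integrand zero where $\lambda_n=0$. Then $\E\,\xi_n(\varphi)^2\le\|\varphi\|_B^2$. For bounded $\varphi$, Lemma~\ref{lem:mart} shows that $\xi_n(\varphi)=n^{-1/2}\int\varphi\,\dd M_n+o_P(1)$.

\medskip
\textbf{B2.} There is $\alpha\in L^2(B)^m$, with $\Gamma=\int\alpha\alpha^\top\beta\,\dd t$ positive definite, such that for each $h\in\R^m$,
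\[
\Big\|\sqrt{\lambda_{n,\theta_{n,h}}}-\sqrt{\lambda_n}-\tfrac12h^\top\alpha\sqrt\beta\Big\|\toP0.
\]

\textbf{B3.} There are an estimator $\widehat\theta$ and a positive definite statistic $\widehat\Gamma$ such that $\widehat\Gamma\toP\Gamma$ and
\[
\sqrt n(\widehat\theta-\theta_0)=D_n+o_P(1),\qquad D_n:=\Gamma^{-1}\xi_n(\alpha).
\]

Thus B2 is Hellinger differentiability at the single point $\theta_0$, and B3 is asymptotic efficiency. Whenever A1--A3 are assumed, $\widehat\theta$ denotes the maximum likelihood estimator, understood as a consistent root of the likelihood equations \citep[Theorem~VI.1.1]{abgk}.

\begin{lem}\label{lem:AB}
Assumptions A1--A3 imply B1--B3, with $\widehat\Gamma$ equal to the observed information at $\widehat\theta$ divided by $n$ (or to the identity if that matrix is not positive definite).
\end{lem}

\section{The Unitary Transformation on the Whole Window}\label{sec:uni}

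\subsection{Preliminaries}
We recall the construction of CKL. For a nonzero element $v$ of a Hilbert space, let $R_v$ be the reflection in the hyperplane orthogonal to $v$. Given orthonormal $m$-tuples $x$ and $y$, set
\[
U_0=I,\qquad v_j=y_j-U_{j-1}x_j,\qquad U_j=R_{v_j}U_{j-1},\qquad 1\le j\le m.
\]
If no $v_j$ vanishes, we say that $U[x\to y]:=U_m$ is \emph{defined}. It is unitary and maps $x$ to $y$, since $R_{v_j}$ sends $U_{j-1}x_j$ to $y_j$ and fixes $y_1,\dots,y_{j-1}$.

Let $p=(p_1,\dots,p_m)^\top$ consist of the first $m$ orthonormal Legendre polynomials on $[0,1]$, so that $p_1=1$. With $W$ a standard Brownian motion, the target process is
\begin{equation}\label{eq:target}
V(t)=\int\pi_t\,\dd W,\qquad \pi_t=\one_t-\langle\one_t,p\rangle^\top p,\qquad t\in[0,1].
\end{equation}
Put $q=\Gamma^{-1/2}\alpha$. If $\beta>0$ almost everywhere, let $\ell=\beta^{-1/2}$ and $U=U[\ell p\to q]$ in $L^2(B)$. Then $\psi\mapsto U\ell\psi$ is a unitary map from $L^2$ onto $L^2(B)$ that takes $p$ to $q$.

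We consider two estimators of $\beta$:
\[
\text{(a)}\quad\widehat\beta=\beta_{\widehat\theta},\qquad\qquad\text{(b)}\quad\widehat\beta=\lambda_{n,\widehat\theta}/n.
\]
Let $\widehat\ell$ and $\widehat U$ be obtained by replacing $(\alpha,\beta)$ with $(\alpha_{\widehat\theta},\widehat\beta)$ throughout, including in $\Gamma$ and in the inner product. The transformed process is
\begin{equation}\label{eq:X}
X_n(t)=\int\widehat U\widehat\ell\one_t\,\dd\widehat W_n,\qquad \widehat W_n=n^{-1/2}\big(N_n-\Lambda_{n,\widehat\theta}\big).
\end{equation}
The theorem of CKL concerns case (a). They use case (b) in simulations with censored data, where $\beta_\theta$ is unknown.

\subsection{Weak convergence}
We read $0/0$ as $0$ in the following result.

\begin{thm}\label{thm:whole}
Assume A1--A3, that $\beta>0$ almost everywhere, and that $U$ is defined. In case (a), assume also that $\operatorname{ess\,inf}\beta>0$. Then
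\begin{equation}\label{eq:Xexp}
\sup_{t\in[0,1]}|X_n(t)-\xi_n(U\ell\pi_t)|\toP0.
\end{equation}
Moreover, $X_n/w$ converges weakly to $V/w$ in $D([0,1])$ for every continuous nondecreasing $w\ge0$ with $\int w^{-2}\,\dd t<\infty$.
\end{thm}

\begin{rem}
Positivity of $\beta$ and the existence of $U$ are needed to state the theorem of CKL, and their A4 implies $\operatorname{ess\,inf}\beta>0$; see Appendix~B. So Theorem~\ref{thm:whole} contains their theorem. The choices $w=1$ and $w(t)=t^{1/4}$ give the limits of the three statistics used in their applications, namely $\sup_{[0,1]}|X_n|$, $\int X_n^2\,\dd t$ and $\int t^{-1}X_n^2\,\dd t$.
\end{rem}

\section{A Time Change with Estimated Parameters}\label{sec:time}

\subsection{Preliminaries}
Even with known parameters, a finite window yields only an initial segment of a Poisson process. As is customary, we therefore continue $N_n$ after time $1$ by an independent Poisson process of rate $n$, and set $\lambda_{n,\theta}=n$ on $(1,\infty)$. For $\theta\notin\Theta$ we set $\lambda_{n,\theta}\equiv n$. Let $\tau_1<\tau_2<\cdots$ be the event times, and $\tau_0=0$. The rescaled waiting times form the sequence $\eps(\theta)$ with entries
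\[
\eps_i(\theta)=\Lambda_{n,\theta}(\tau_i)-\Lambda_{n,\theta}(\tau_{i-1}),\qquad i\ge1.
\]
Its first $N_n(1)$ entries depend on the data only. Let $\nu$ be the law of a sequence of independent standard exponential variables. The classical time change theorem says that $\eps(\theta_0)$ has law $\nu$.

We need two facts about $\eps(\theta)$ near $\theta_0$. The first is a version of the familiar local asymptotic normality of counting process models.

\begin{lem}\label{lem:lan}
Assume B1--B2 and fix $h\in\R^m$. On an extension of the probability space there are probability measures $Q_n$ with densities $L_n$, and random sequences $\eps^{(n)}$, such that $\eps^{(n)}$ has law $\nu$ under $Q_n$, while under $\PP$,
\[
\PP\big(\eps^{(n)}=\eps(\theta_{n,h})\big)\to1,\qquad \log L_n=h^\top\Gamma D_n-\tfrac12h^\top\Gamma h+o_P(1).
\]
The $L_n$ are uniformly integrable, and $Q_n$ and $\PP$ are mutually contiguous.
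\end{lem}

The second fact concerns linear statistics. For a sequence $e$, an integer $K\ge1$ and $f\in L^2$, let
\begin{equation}\label{eq:S}
S_K(e;f)=\sqrt K\sum_{i=1}^K(1-e_i)\int_{(i-1)/K}^{i/K}f(s)\,\dd s.
\end{equation}
Under $\nu$ this has mean zero and variance at most $\|f\|^2$. Since $B$ is continuous, the formula $(Cf)(t)=b^{-1/2}f(B(t)/b)$ defines a unitary map $C$ from $L^2$ onto $L^2(B)$, whether or not $\beta$ has zeros.

\begin{lem}\label{lem:stab}
Assume B1--B2 and let $K_n/n\to b$. For each $h\in\R^m$ and $f\in L^2$,
\[
S_{K_n}(\eps(\theta_{n,h});f)=\xi_n(Cf)-h^\top\langle\alpha,Cf\rangle_B+o_P(1).
\]
\end{lem}

In particular, the function $\Psi_n(e)=S_{\lceil nb\rceil}(e;C^{-1}\Gamma^{-1}\alpha)$ satisfies
\begin{equation}\label{eq:Psi}
\Psi_n(\eps(\theta_{n,h}))=D_n-h+o_P(1).
\end{equation}
The point of \eqref{eq:Psi} is that the same function $\Psi_n$ works for every $h$. This will allow us to integrate $h$ out.

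\subsection{Convergence in total variation}
Let $Z$ and $Z'$ be independent standard normal vectors in $\R^m$, independent of everything else, and put
\begin{equation}\label{eq:tilde}
\widetilde\theta=\widehat\theta+(n\widehat\Gamma)^{-1/2}Z,\qquad \check\theta=\widehat\theta+(n\widehat\Gamma)^{-1/2}Z'.
\end{equation}
We use $\widetilde\theta$ to rescale time. The second copy $\check\theta$ will select a unitary operator in Section~\ref{sec:gof}. Let $\dtv$ denote the largest difference between the probabilities that two laws assign to a measurable set.

\begin{thm}\label{thm:tv}
Under Assumptions B1--B3,
\[
\dtv\Big(\law\big(\eps(\widetilde\theta),\sqrt n(\check\theta-\theta_0)\big),\ \nu\otimes\mathcal N(0,2\Gamma^{-1})\Big)\to0.
\]
In particular, on a suitable probability space, the sequence $(\Lambda_{n,\widetilde\theta}(\tau_i))_{i\ge1}$ coincides with the points of a standard Poisson process with probability tending to one.
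\end{thm}

Computing $\eps(\widetilde\theta)$ requires no tuning parameter and no knowledge of $\alpha$ or $\beta$.

\begin{rem}
The size of the perturbation is forced. Under A1--A3 we have $|\eps_i(\theta)-\eps_i(\theta')|\le O_P(1)|\theta-\theta'|\eps_i(\theta_0)$ on $\Theta_0$, uniformly in $i$. The left side of \eqref{eq:Psi} is then Lipschitz in $h$ with an $O_P(1)$ constant, so \eqref{eq:Psi} holds locally uniformly. If $Z$ is replaced by $cZ$, $c\ge0$, it follows that $\Psi_n(\eps(\widetilde\theta))$ is asymptotically $\mathcal N(0,c^2\Gamma^{-1})$. Under $\nu$ its limit is $\mathcal N(0,\Gamma^{-1})$. Hence only $c=1$ works, and for the plain estimator $\dtv(\law(\eps(\widehat\theta)),\nu)\to1$.
\end{rem}

\section{Goodness-of-Fit Testing}\label{sec:gof}

A statistic of $\eps(\widetilde\theta)$ generally depends on $Z$ even in the limit, because the noise enters in the direction of the score. We now rotate that direction onto $p$, which the target \eqref{eq:target} ignores. The rotation must be carried out without disturbing the law $\nu$.

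\subsection{Transformation}
We use a family of unitary operators with the following property.

\medskip
\textbf{B4.} There are known numbers $b_\theta>0$ and unitary operators $J_\theta$ on $L^2$, measurable in $\theta\in\R^m$, such that $b_\theta\to b$ and $J_\theta f\to Jf$ for every $f\in L^2$ as $\theta\to\theta_0$, where $J$ is unitary and $CJp=q$.

\medskip
Below, $B_\theta,\Gamma_\theta,q_\theta,\ell_\theta,U_\theta,C_\theta$ denote the earlier objects formed from $(\alpha_\theta,\beta_\theta)$. The next lemma shows that B4 asks for little more than knowledge of these two functions.

\begin{lem}\label{lem:J}
Assumption B4 holds, with $b_\theta=B_\theta(1)$, in each of the following cases.
\begin{itemize}
\item[(i)] We have $(\alpha,\beta)=(\alpha_{\theta_0},\beta_{\theta_0})$ for a known family such that $\sqrt{\beta_\theta}$ and $\alpha_\theta\sqrt{\beta_\theta}$ are $L^2$-continuous on $\Theta$ and every $\Gamma_\theta$ is positive definite. One family $J_\theta$ then serves for all $\theta_0\in\Theta$.
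\item[(ii)] The assumptions of Theorem~\ref{thm:whole} hold, and $J_\theta=C_\theta^{-1}U_\theta\ell_\theta$ near $\theta_0$.
\end{itemize}
\end{lem}

Let $k=\max\{1,\lfloor(nb_{\check\theta})^{1/2}\rfloor\}$ and $K=k^2$. The functions $\chi_j=\sqrt k\,\one_{((j-1)/k,j/k]}$, $1\le j\le k$, are orthonormal in $L^2$. Choose measurably a singular value decomposition
\[
A:=\big(\langle\chi_i,J_{\check\theta}\chi_j\rangle\big)_{i,j\le k}=O_1\Sigma O_2^\top,\qquad\text{and put}\qquad O=O_1O_2^\top.
\]
Split the first $K$ entries of $\eps(\widetilde\theta)$ into $k$ consecutive blocks of length $k$, with sums $G_1,\dots,G_k$. Let $F_k$ be the Gamma$(k,1)$ distribution function, $\Phi$ the standard normal one, and $z_k=\Phi^{-1}\circ(1-F_k)$. Define new block sums by
\begin{equation}\label{eq:rot}
\big(z_k(G_j^*)\big)_{j\le k}=O^\top\big(z_k(G_j)\big)_{j\le k}.
\end{equation}
Finally, put
\[
\eps_i^*=\eps_i(\widetilde\theta)\,G_j^*/G_j\quad\text{for $i$ in block $j$},\qquad \eps_i^*=\eps_i(\widetilde\theta)\quad\text{for $i>K$}.
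\]
If some $G_j$ is zero, we leave the sequence unchanged. Blocking followed by a normalizing transformation is a familiar device in the theory of asymptotic equivalence; see, e.g., \citet{bclz}.

The $\eps_i^*$ are the waiting times between the original events on a new clock, which is $\Lambda_{n,\widetilde\theta}$ followed by an increasing piecewise linear function. Given $\check\theta$, the map from $\eps(\widetilde\theta)$ to $\eps^*$ is invertible. Our test process is
\[
V_n^*(t)=S_K(\eps^*;\pi_t),\qquad t\in[0,1].
\]
It is the same function of $(\eps_1^*,\dots,\eps_K^*)$ for all models with $m$ parameters.

\subsection{Main result}

\begin{thm}\label{thm:main}
Under Assumptions B1--B4, the following statements hold.
\begin{itemize}
\item[(i)] $\dtv\big(\law(\eps^*,K),\ \nu\otimes\law(K)\big)\to0$.
\item[(ii)] $V_n^*$ converges weakly to $V$ in $C([0,1])$, and $V_n^*(t)=\xi_n(CJ\pi_t)+o_P(1)$ for each $t$. In the setting of Lemma~\ref{lem:J}(ii),
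\[
\sup_{t\in[0,1]}|V_n^*(t)-X_n(t)|\toP0.
\]
\item[(iii)] $\max_j|G_j^*/G_j-1|=O_P(n^{-1/4}\sqrt{\log n})$ and $N_n(1)/K\toP1$.
\end{itemize}
\end{thm}

By (ii), the test process does not depend on the auxiliary randomization to first order. By (iii), the rotation changes each waiting time by a uniformly vanishing fraction. Also, the first $K$ events omit only a vanishing fraction of the observed ones, and include only a vanishing fraction of artificial ones.

\begin{cor}\label{cor:main}
Assume B1--B4.
\begin{itemize}
\item[(i)] Fix $\gamma\in(0,1)$. For each $j$, let $\mathcal R_j\subset[0,\infty)^j$ be any Borel set that has probability $\gamma$ under $j$ independent standard exponentials. Then
\[
\PP\big((\eps_1^*,\dots,\eps_K^*)\in\mathcal R_K\big)\to\gamma,
\]
uniformly over all choices of $(\mathcal R_j)_{j\ge1}$.
\item[(ii)] The process $V_n^*$ can be coupled with a copy $V^{(n)}$ of $V$ so that
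\[
\sup_{t\in[0,1]}|V_n^*(t)-V^{(n)}(t)|=O_P(n^{-1/2}\log n).
\]
No coupling achieves $o_P(n^{-1/2}\log n)$.
\end{itemize}
\end{cor}

Part (i) covers scan, spacing and multiscale statistics, and statistics without a limit distribution. Part (ii) holds although none of B1--B4 specifies a rate for its remainder terms.

\begin{rem}
Consider local alternatives with log-likelihood ratio $\xi_n(g)-\frac12\|g\|_B^2+o_P(1)$, where $g\in L^2(B)$. Let $g^\perp$ be the component of $g$ orthogonal to the score. By Theorem~\ref{thm:main}(ii) and Le Cam's third lemma \citep[Chapter~6]{vdv}, $V_n^*$ then converges to $V(t)+\int_0^t(CJ)^{-1}g^\perp\,\dd s$. The derivative of the drift has norm $\|g^\perp\|_B$, so the whole signal not absorbed by the parameters is retained. In the setting of Lemma~\ref{lem:J}(ii), $X_n$ has the same limit, and tests based on continuous functionals of $V_n^*$ and $X_n$ have the same local power.
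\end{rem}

\begin{rem}
We do not obtain a rate for the total variation distances, nor a version of Theorem~\ref{thm:main} that uses no randomization at all. Like case (a) of \eqref{eq:X}, Lemma~\ref{lem:J} presumes that the limits $\alpha_\theta,\beta_\theta$ are known. When they are not, Theorem~\ref{thm:tv} remains applicable.
\end{rem}

\section{Examples}\label{sec:ex}

\subsection{Aalen-Type Survival Processes}
Let $\lambda_{n,\theta}=\varsigma_\theta Y_n$, where $\varsigma_\theta$ is a hazard rate and $Y_n\le n$ is the number at risk. Suppose that $Y_n/n\toP y$ uniformly for a deterministic $y$, as is the case for i.i.d.\ lifetimes with or without i.i.d.\ censoring. If $\theta\mapsto\sqrt{\varsigma_\theta}$ is differentiable in $L^2$ at $\theta_0$, with derivative $d$, then B1--B2 hold with $\beta=\varsigma_{\theta_0}y$ and $\alpha\sqrt\beta=2d\sqrt y$, provided $\Gamma$ is nonsingular. Theorem~\ref{thm:tv} thus applies to any efficient estimator, without knowledge of the censoring distribution. This includes Weibull lifetimes observed from age zero, with any shape parameter. For these, A1 fails because the score contains $\log t$.

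\subsection{Software Reliability and Mixture Cure Models}
Let $\theta=(\vartheta,\rho)$ and $\lambda_{n,\theta}(t)=\varsigma_\vartheta(t)\,(n\rho-N_n(t-))_+$, where $\sqrt{\varsigma_\vartheta}$ is continuously differentiable in $L^2$. Here $\rho_0-N_n(t-)/n$ converges uniformly to $\rho_0\exp(-\int_0^t\varsigma_{\vartheta_0}\,\dd s)$, which is bounded away from zero. The product rule applied to $\sqrt{\varsigma_\vartheta}\sqrt{\rho-N_n(t-)/n}$ gives B1--B2 and the conditions of Lemma~\ref{lem:J}(i), provided the information matrices are nonsingular. So Theorem~\ref{thm:main} applies to any efficient estimator. This covers the Jelinski--Moranda and Littlewood models, and the Weibull cure model simulated by CKL, whose score is unbounded.

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix A: Proofs}

Convergence of random functions in $L^1$ or $L^2$ is understood in probability. We use the following standard facts; see \citet[Chapter~II]{abgk} and \citet[Chapters~II and~VI]{bremaud}.
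\begin{itemize}
\item \emph{Lenglart's inequalities.} For predictable $H$ and $\delta,\eta>0$,
\begin{align*}
\PP\Big(\sup_{t\le1}\Big|\int_0^tH\,\dd M_n\Big|>\eta\Big)&\le\frac{\delta}{\eta^2}+\PP\Big(\int H^2\lambda_n\,\dd t>\delta\Big),\\
\PP\Big(\int|H|\,\dd N_n>\eta\Big)&\le\frac\delta\eta+\PP\Big(\int|H|\lambda_n\,\dd t>\delta\Big).
\end{align*}
\item \emph{Rebolledo's theorem.} Let $H_n$ be predictable and vector-valued. Suppose that $\int_0^tH_nH_n^\top\lambda_n\,\dd s$ converges in probability to a continuous deterministic function of $t$, and that $\int|H_n|^2\one_{\{|H_n|>\eta\}}\lambda_n\,\dd t\toP0$ for all $\eta>0$. Then $\int_0^\cdot H_n\,\dd M_n$ converges weakly to the Gaussian martingale with that covariance.
\item \emph{Girsanov's theorem.} Let $r\ge0$ be predictable with $\int r\lambda_n\,\dd t<\infty$. Suppose that the solution of $\dd L=L_-(r-1)\,\dd M_n$, $L(0)=1$, is a martingale on $[0,1]$. Under the measure with density $L(1)$, $N_n$ has intensity $r\lambda_n$ on $[0,1]$, and counting processes having no jumps in common with $N_n$ on $[0,1]$ keep their intensities.
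\item \emph{Time change theorem.} If a simple counting process on $[0,\infty)$ has a continuous compensator tending to infinity, the increments of the compensator between successive events have law $\nu$.
\end{itemize}

\begin{alem}\label{lem:mart}
Assume B1. Let $\varphi\in L^2(B)$, and let $H_n$ be predictable with $H_n\sqrt{\lambda_n}\to\varphi\sqrt\beta$ in $L^2$. Then, for every $\eta>0$,
\[
\sup_{t\le1}\Big|\int_0^tH_n\,\dd M_n-\xi_n(\varphi\one_t)\Big|\toP0,\qquad \int H_n^2\one_{\{|H_n|>\eta\}}\lambda_n\,\dd t\toP0.
\]
Jointly for finitely many $\varphi$, the processes $\xi_n(\varphi\one_t)$ converge weakly to $\int_0^t\varphi\sqrt\beta\,\dd W$.
\end{alem}

\begin{proof}
If random sets $I_n\subset[0,1]$ satisfy $\int_{I_n}\lambda_n\,\dd t=O_P(1)$, then $\int_{I_n}\beta\,\dd t\toP0$ by B1, and hence
\begin{equation}\label{eq:small}
\int_{I_n}\varphi^2\beta\,\dd t\toP0.
\end{equation}
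With $I_n=\{\lambda_n=0\}$, this shows that the integrand of $\xi_n(\varphi)$ itself satisfies the hypothesis on $H_n$. Lenglart's inequality then gives the first claim. The choice $I_n=\{|H_n|>\eta\}$ is allowed because $\int H_n^2\lambda_n\,\dd t=O_P(1)$, and it gives the second claim. The third follows from Rebolledo's theorem.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:AB}}
A2 implies B1. Since $\kappa_n$ is bounded by a constant with probability bounded away from zero, A1 and A2 yield a constant $c$ such that
\begin{equation}\label{eq:lip}
|\alpha_\theta|\le c,\qquad|\alpha_\theta-\alpha_{\theta'}|\le c|\theta-\theta'|,\qquad\beta_\theta\le e^{c|\theta-\theta'|}\beta_{\theta'}
\end{equation}
on $[0,1]$, for all $\theta,\theta'\in\Theta_0$. By Taylor's formula, uniformly in $t$ and in bounded $h$,
\begin{equation}\label{eq:taylor}
\lambda_{n,\theta_{n,h}}=\lambda_n\big[1+n^{-1/2}(h^\top\alpha+o_P(1))\big].
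\end{equation}
Taking square roots gives B2.

Write $a_{n,\theta}=\partial_\theta\log\lambda_{n,\theta}$ and $s_n(\theta)=n^{-1}\int a_{n,\theta}(\dd N_n-\lambda_{n,\theta}\,\dd t)$. By Lemma~\ref{lem:mart}, $\sqrt n\,s_n(\theta_0)=\xi_n(\alpha)+o_P(1)$. At $\theta_0$,
\[
\partial_\theta s_n=n^{-1}\int\partial_\theta a_{n,\theta}\,\dd M_n-n^{-1}\int a_{n,\theta}a_{n,\theta}^\top\lambda_n\,\dd t\toP-\Gamma,
\]
by Lenglart's inequality and A2. The second derivatives of $s_n$ are $O_P(1)$ uniformly on $\Theta_0$, by A1. Hence $-\partial_\theta s_n(\widehat\theta)\toP\Gamma$ and $0=s_n(\widehat\theta)=s_n(\theta_0)-(\Gamma+o_P(1))(\widehat\theta-\theta_0)$. This is B3.

\subsection*{Proof of Theorem~\ref{thm:whole}}
Write $\xi_n^\perp(\varphi)=\xi_n(\varphi)-\langle\varphi,q\rangle_B^\top\xi_n(q)$. We first show that, for each $\psi\in L^2$ and uniformly in $t\in[0,1]$,
\begin{equation}\label{eq:plug}
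\int_0^t\alpha_{\widehat\theta}\,\dd\widehat W_n=\xi_n^\perp(\alpha\one_t)+o_P(1),\qquad
\int_0^t\psi\widehat\ell\,\dd\widehat W_n=\xi_n^\perp(\psi\ell\one_t)+o_P(1).
\end{equation}
This step does not involve $U$.

For the first relation, let $H_{n,\theta}$ be a component of $\alpha_\theta$, let $\varphi$ be the same component of $\alpha$, and put $\bar H_n=1$. For the second, let $H_{n,\theta}$ be $\psi\beta_\theta^{-1/2}$ in case (a) and $\psi(\lambda_{n,\theta}/n)^{-1/2}$ in case (b), and put $\varphi=\psi\ell$ and $\bar H_n=|H_{n,\theta_0}|$. In all cases, A1 and \eqref{eq:lip} give
\begin{equation}\label{eq:Hlip}
|H_{n,\theta}-H_{n,\theta'}|\le O_P(1)\,|\theta-\theta'|\,\bar H_n,\qquad\theta,\theta'\in\Theta_0.
\end{equation}
Moreover, $H_{n,\theta_0}\sqrt{\lambda_n/n}\to\varphi\sqrt\beta$ in $L^2$ and $n^{-1}\int\bar H_n^2\lambda_n\,\dd t=O_P(1)$. For the first relation this is clear from A2. For the second, $H_{n,\theta_0}\sqrt{\lambda_n/n}=\psi$ in case (b), while in case (a) the lower bound on $\beta$ makes $\lambda_n/(n\beta)$ converge to $1$ uniformly outside a null set.

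By \eqref{eq:Hlip}, also $H_{n,\theta_{n,h}}\sqrt{\lambda_n/n}\to\varphi\sqrt\beta$ in $L^2$, uniformly in bounded $h$. For each fixed $h$, Lemma~\ref{lem:mart} gives
\[
\sup_t\Big|n^{-1/2}\int_0^tH_{n,\theta_{n,h}}\,\dd M_n-\xi_n(\varphi\one_t)\Big|\toP0.
\]
The left side is Lipschitz in $h$ with constant $O_P(1)\,n^{-1}\int\bar H_n(\dd N_n+\lambda_n\,\dd t)$. This constant is $O_P(1)$ by the Cauchy--Schwarz and Lenglart inequalities, so the convergence is uniform in bounded $h$. By \eqref{eq:taylor}, uniformly in $t$ and in bounded $h$,
\[
n^{-1/2}\int_0^tH_{n,\theta_{n,h}}(\lambda_{n,\theta_{n,h}}-\lambda_n)\,\dd s\toP h^\top\langle\alpha,\varphi\one_t\rangle_B.
\]
Subtracting and inserting $h=\sqrt n(\widehat\theta-\theta_0)=D_n+o_P(1)$ proves \eqref{eq:plug}.

Next, let $g$ stack $\alpha$ and $\ell p$, and let $\widehat g$ stack $\alpha_{\widehat\theta}$ and $\widehat\ell p$. Each reflection vector $v_j$ is a linear combination of the components of $g$. Therefore
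\begin{equation}\label{eq:finite}
U\ell\one_t=\ell\one_t+g^\top\mathsf A\int_0^tg\sqrt\beta\,\dd s
\end{equation}
for a $2m\times2m$ matrix $\mathsf A$. This matrix is computed from the Gram matrix of $g$ by forming $\Gamma^{-1/2}$ and by arithmetic operations whose only divisors are the nonzero numbers $\|v_j\|_B^2$. It is thus continuous in the Gram matrix. Since $\widehat g\widehat\beta^{1/2}\to g\sqrt\beta$ in $L^2$, the operator $\widehat U$ is defined with probability tending to one, and it satisfies the analog of \eqref{eq:finite} with $\widehat{\mathsf A}\toP\mathsf A$.

Together with \eqref{eq:plug}, this gives $X_n(t)=\xi_n^\perp(U\ell\one_t)+o_P(1)$ uniformly in $t$. As $U\ell$ is unitary and maps $p$ to $q$, we have $\xi_n^\perp(U\ell\one_t)=\xi_n(U\ell\pi_t)$, which proves \eqref{eq:Xexp}. By \eqref{eq:finite} and Lemma~\ref{lem:mart}, this process converges weakly to a continuous centered Gaussian process with covariance $\langle U\ell\pi_s,U\ell\pi_t\rangle_B=\langle\pi_s,\pi_t\rangle$. That process is $V$.

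It remains to control $X_n/w$ near zero. Put $X_n^w(t)=\int_0^tw^{-1}\widehat\ell\,\dd\widehat W_n$. Integration by parts gives
\[
\Big|\int_0^t\widehat\ell\,\dd\widehat W_n\Big|=\Big|w(t)X_n^w(t)-\int_0^tX_n^w\,\dd w\Big|\le2w(t)\sup_{s\le t}|X_n^w(s)|.
\]
By the Cauchy--Schwarz inequality, the second term in the analog of \eqref{eq:finite} contributes at most $O_P(1)\sqrt t$ to $X_n(t)$. Also $t/w(t)^2\le\int_0^tw^{-2}\,\dd s$. Hence
\[
\sup_{t\le\delta}\frac{|X_n(t)|}{w(t)}\le2\sup_{t\le\delta}|X_n^w(t)|+O_P(1)\Big(\int_0^\delta w^{-2}\,\dd s\Big)^{1/2}.
\]
By \eqref{eq:plug} with $\psi=1/w$, the process $X_n^w$ converges weakly to a continuous process starting at zero. So the bound vanishes in probability as $n\to\infty$ and then $\delta\downarrow0$. The same argument applies to $V/w$. Since $X_n/\max\{w,w(\delta)\}$ converges weakly for each $\delta>0$, the result follows.

\subsection*{Proof of Lemma~\ref{lem:lan}}
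Factoring a difference of squares, we obtain from B1--B2 that
\begin{equation}\label{eq:L1}
n^{-1/2}(\lambda_{n,\theta_{n,h}}-\lambda_n)\to h^\top\alpha\beta\quad\text{in }L^1.
\end{equation}
Let $\lambda_n'$ equal $\lambda_{n,\theta_{n,h}}$ until $\int_0^t|\lambda_{n,\theta_{n,h}}-\lambda_n|\,\dd s$ reaches $n$, and $\lambda_n$ afterwards. By \eqref{eq:L1}, $\lambda_n'\equiv\lambda_{n,\theta_{n,h}}$ with probability tending to one. Put $r=\lambda_n'/\lambda_n$ where $\lambda_n>0$, and $r=1$ elsewhere. The process
\[
L(t)=\exp\Big(-\int_0^t(r-1)\lambda_n\,\dd s\Big)\prod_{0<\tau_i\le t}r(\tau_i)
\]
solves $\dd L=L_-(r-1)\,\dd M_n$ and is a nonnegative local martingale. The continuous increasing process $\mathcal A(t)=\int_0^t|r-1|\lambda_n\,\dd s$ is at most $n$. For localizing times $\sigma\le1$ we therefore have $\E\int_0^\sigma L_-\,\dd\mathcal A=\E[L(\sigma)\mathcal A(\sigma)]\le n$. Consequently
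\[
\E\sup_{t\le1}L(t)\le1+\E\int L_-|r-1|\,(\dd N_n+\lambda_n\,\dd t)\le1+2n,
\]
and $L$ is a martingale. Let $Q_n$ have density $L_n=L(1)$.

Adjoin an independent unit-rate Poisson random measure on $[0,1]\times[0,\infty)$, and let $N_n^\circ$ count its points below the graph of $\lambda_n'\one_{\{\lambda_n=0\}}$. By Girsanov's theorem, $N_n+N_n^\circ$ has intensity $\lambda_n'$ under $Q_n$. Let $\eps^{(n)}$ consist of the integrals of $\lambda_n'$ between its successive events. This sequence has law $\nu$ under $Q_n$. By B2 and \eqref{eq:small}, $\int\lambda_n'\one_{\{\lambda_n=0\}}\,\dd t\toP0$. So $N_n^\circ\equiv0$, and $\eps^{(n)}=\eps(\theta_{n,h})$, with $\PP$-probability tending to one.

By B2 and \eqref{eq:small}, Lemma~\ref{lem:mart} applies to $H_n=\sqrt r-1$ with $\varphi=h^\top\alpha/2$. Its second conclusion and Lenglart's inequality show that, for each $\eta>0$, no event falls in $\{|H_n|>\eta\}$, with probability tending to one. The martingale $\int_0^\cdot H_n^2\one_{\{|H_n|\le\eta\}}\,\dd M_n$ has predictable variation at most $\eta^2\int H_n^2\lambda_n\,\dd t$. Letting $\eta\downarrow0$, we find that $\int H_n^2\,\dd N_n$ and $\int H_n^2\lambda_n\,\dd t$ have the same limit $h^\top\Gamma h/4$. Expanding the logarithm now gives
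\begin{align*}
\log L_n&=2\int\log(1+H_n)\,\dd N_n-\int(2H_n+H_n^2)\lambda_n\,\dd t\\
&=2\int H_n\,\dd M_n-\int H_n^2\,(\dd N_n+\lambda_n\,\dd t)+o_P(1)\\
&=h^\top\xi_n(\alpha)-\tfrac12h^\top\Gamma h+o_P(1).
\end{align*}
Thus $L_n$ converges in law to a strictly positive variable with mean one. Since $\E L_n=1$, uniform integrability and mutual contiguity follow.

\subsection*{Proof of Lemma~\ref{lem:stab}}
First let $f=\one_s$ with $0<s<1$. Choose $t$ with $B(t)=bs$, so that $Cf=b^{-1/2}\one_t$ in $L^2(B)$, and put $j=\lfloor K_ns\rfloor$. By Lemma~\ref{lem:lan}, $\eps_{j+1}(\theta_{n,h})=O_P(1)$. The sum \eqref{eq:S} telescopes to
\[
S_{K_n}(\eps(\theta_{n,h});\one_s)=K_n^{-1/2}\big[N_n(\tau_j)-\Lambda_{n,\theta_{n,h}}(\tau_j)\big]+o_P(1).
\]
By Lemma~\ref{lem:mart} and \eqref{eq:L1}, uniformly in $u\in[0,1]$,
\[
n^{-1/2}\big[N_n(u)-\Lambda_{n,\theta_{n,h}}(u)\big]=\xi_n(\one_u)-h^\top\langle\alpha,\one_u\rangle_B+o_P(1).
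\]
This process has a weak limit whose paths are continuous functions of $B(u)$. Since $N_n/n\toP B$ uniformly and $j/n\to bs<b$, we have $\PP(\tau_j\le1)\to1$ and $B(\tau_j\wedge1)\toP B(t)$. We may therefore replace $\tau_j$ by $t$ at the cost of $o_P(1)$. This proves the lemma for $\one_s$, and so for linear combinations of such functions.

For general $f$, take such combinations $f_i\to f$ in $L^2$. If $i_n\to\infty$ slowly enough, the assertion holds with $f_{i_n}$ in place of $f$. By the variance bound following \eqref{eq:S}, $S_{K_n}(\eps^{(n)};f-f_{i_n})\to0$ in $Q_n$-probability. By Lemma~\ref{lem:lan}, the same is then true of $S_{K_n}(\eps(\theta_{n,h});f-f_{i_n})$ under $\PP$. Finally, $\xi_n(C(f-f_{i_n}))\toP0$ and $\langle\alpha,C(f-f_{i_n})\rangle_B\to0$.

\subsection*{Proof of Theorem~\ref{thm:tv}}
Put $\widetilde h=\sqrt n(\widetilde\theta-\theta_0)$ and $\check h=\sqrt n(\check\theta-\theta_0)$, and let $\phi$ be the $\mathcal N(0,\Gamma^{-1})$ density. Given the data and their continuation, $\widetilde h$ and $\check h$ are independent normal vectors with mean $D_n+o_P(1)$ and covariance $\Gamma^{-1}+o_P(1)$. Their conditional density is thus within $o_P(1)$ of $\phi(h-D_n)\phi(h'-D_n)$ in $L^1(\R^{2m})$. Hence, for any jointly measurable $[0,1]$-valued random functions $\Xi_n(h,h')$ that are independent of $(Z,Z')$,
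\begin{equation}\label{eq:mix}
\E\,\Xi_n(\widetilde h,\check h)=\iint\E\big[\Xi_n(h,h')\phi(h-D_n)\phi(h'-D_n)\big]\,\dd h\,\dd h'+o(1).
\end{equation}

Let $f_n:[0,\infty)^{\mathbb N}\times\R^m\to[0,1]$ be arbitrary measurable functions, and define
\begin{align*}
\mathcal I_n(h,h')&=\E\big[f_n(\eps(\theta_{n,h}),h')\,\phi(h-D_n)\,\phi(h'-D_n)\big],\\
\mathcal J_n(h,h')&=\int f_n(e,h')\,\phi(h+\Psi_n(e))\,\phi(h'-h-\Psi_n(e))\,\nu(\dd e).
\end{align*}
Fix $(h,h')$ and take $Q_n,L_n,\eps^{(n)}$ from Lemma~\ref{lem:lan}. We have
\[
\phi(h-D_n)=\phi(D_n)\exp\big(h^\top\Gamma D_n-\tfrac12h^\top\Gamma h\big)=\phi(D_n)L_n+o_P(1).
\]
The remainder tends to zero in mean, because $\phi$ is bounded and the $L_n$ are uniformly integrable. Therefore
\[
\mathcal I_n(h,h')=\E_{Q_n}\big[f_n(\eps^{(n)},h')\,\phi(D_n)\,\phi(h'-D_n)\big]+o(1).
\]
By \eqref{eq:Psi} and contiguity, $D_n-h-\Psi_n(\eps^{(n)})\to0$ in $Q_n$-probability. Since $\phi$ is bounded and uniformly continuous, and $\eps^{(n)}$ has law $\nu$ under $Q_n$, we conclude that $\mathcal I_n(h,h')-\mathcal J_n(h,h')\to0$. No continuity of $f_n$ has been used.

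By bounded convergence, the integral of $|\mathcal I_n-\mathcal J_n|$ over any ball in $\R^{2m}$ tends to zero. Outside a large ball, the integrals of $\mathcal I_n$ and $\mathcal J_n$ are small uniformly in $n$, because $D_n$ under $\PP$ and $\Psi_n$ under $\nu$ have bounded second moments. So \eqref{eq:mix} gives $\E f_n(\eps(\widetilde\theta),\check h)=\iint\mathcal J_n\,\dd h\,\dd h'+o(1)$.

In the last integral, fix $e$ and $h'$ and substitute $x=h+\Psi_n(e)$. This removes $\Psi_n$ altogether:
\[
\iint\mathcal J_n\,\dd h\,\dd h'=\iint f_n(e,h')\,(\phi*\phi)(h')\,\nu(\dd e)\,\dd h'.
\]
Here $\phi*\phi$ is the $\mathcal N(0,2\Gamma^{-1})$ density. As the sequence $f_n$ was arbitrary, the total variation distance tends to zero. The last statement follows by maximal coupling.

\subsection*{Proof of Lemma~\ref{lem:J}}
(i) Clearly $b_\theta$ is continuous. Put $u_\theta=C_\theta^{-1}q_\theta$, an orthonormal tuple in $L^2$. For continuous $f$, the quantity
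\[
\langle u_\theta,f\rangle=b_\theta^{-1/2}\int q_\theta\,f(B_\theta/b_\theta)\,\beta_\theta\,\dd t
\]
is continuous in $\theta$. The components of $u_\theta$ are thus weakly continuous and have constant norm, so they are norm continuous.

The linear span $\mathcal H$ of the components of $p$ and of all $u_\theta$, $\theta\in\Theta$, is therefore a countable union of compact sets. This remains true after adding a finite-dimensional subspace. By Baire's theorem, $L^2$ is not such a union. So there is an orthonormal tuple $x=(x_1,\dots,x_m)$ that is linearly independent modulo $\mathcal H$. In the recursion for $U[x\to u_\theta]$ or $U[x\to p]$, the vector $v_j$ lies in $-x_j+\operatorname{span}(x_1,\dots,x_{j-1})+\mathcal H$, and hence is nonzero. It follows that
\[
J_\theta=U[x\to u_\theta]\,U[x\to p]^{-1}
\]
is defined and norm continuous on $\Theta$, with $C_\theta J_\theta p=q_\theta$. Outside $\Theta$, take $b_\theta=1$ and $J_\theta=I$.

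(ii) By \eqref{eq:lip}, $\beta_\theta>0$ almost everywhere, and $\sqrt{\beta_\theta}$ and $q_\theta\sqrt{\beta_\theta}$ are $L^2$-continuous near $\theta_0$. The operators $\mathcal M_\theta f=\sqrt{\beta_\theta}\,C_\theta f$ are unitary on $L^2$. They are strongly continuous in $\theta$, as one checks on continuous $f$, and hence so are their inverses. Now $J_\theta=\mathcal M_\theta^{-1}U[p\to q_\theta\sqrt{\beta_\theta}]$. The second factor is defined at $\theta_0$, so it is defined and norm continuous nearby. Finally, $CJp=U\ell p=q$.

\subsection*{Proof of Theorem~\ref{thm:main}}
(i) Fix a value of $\check\theta$ and apply the construction to a sequence $e$ with law $\nu$, obtaining $e^*$. The block sums are independent Gamma$(k,1)$ variables, and they are independent of the proportions $e_i/G_j$ within the blocks. The vector $y=(z_k(G_j))_{j\le k}$ is standard normal, and so is $y^*=O^\top y$. Thus the new block sums have the same law as the old ones, and they remain independent of the unchanged proportions and of $(e_i)_{i>K}$. Hence $e^*$ has law $\nu$. Measurable maps do not increase total variation distance, so (i) follows from Theorem~\ref{thm:tv}.

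(ii) Let $\theta_n\to\theta_0$ be deterministic values of $\check\theta$, let $e$ have law $\nu$, and fix $f\in L^2$. We claim that
\begin{equation}\label{eq:claim}
S_K(e^*;f)-S_K(e;Jf)\to0\quad\text{in mean square}.
\end{equation}
Put $\bar y_j=S_K(e;\chi_j)=(k-G_j)/\sqrt k$, and define $\bar y_j^*$ likewise. The variables $y_j$ and $\bar y_j$ are quantile transforms of the same uniform variable. By the central limit theorem the quantile function of $\bar y_j$ converges pointwise to $\Phi^{-1}$, and both have unit norm in $L^2$. So $\delta_k^2:=\E(y_j-\bar y_j)^2\to0$. The differences $y_j-\bar y_j$ are independent and centered, whence $\E[x^\top(y-\bar y)]^2=\delta_k^2|x|^2$ for all $x\in\R^k$. The same holds for $y^*-\bar y^*$.

Let $P_k$ be the projection onto the span of the $\chi_j$, and take $x=(\langle f,\chi_j\rangle)_{j\le k}$. Consider the chain
\[
S_K(e^*;f)\approx x^\top\bar y^*\approx x^\top y^*=(Ox)^\top y\approx(Ox)^\top\bar y\approx(Ax)^\top\bar y\approx S_K(e;Jf).
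\]
Since $(Ax)^\top\bar y=S_K(e;P_kJ_{\theta_n}P_kf)$, the five root mean square errors are at most
\[
\|f-P_kf\|,\qquad\delta_k\|f\|,\qquad\delta_k\|f\|,\qquad|Ox-Ax|,\qquad\|P_kJ_{\theta_n}P_kf-Jf\|.
\]
The first three tend to zero, and so does the fifth by B4. In particular, $|x|\to\|f\|$ and $|Ax|\to\|Jf\|=\|f\|$. The singular values of $A$ lie in $[0,1]$, where $(1-s)^2\le1-s^2$. Therefore
\[
|Ox-Ax|^2=|(I-\Sigma)O_2^\top x|^2\le|x|^2-|Ax|^2\to0,
\]
which proves \eqref{eq:claim}.

Apply \eqref{eq:claim} with $\theta_n=\theta_{n,h'}$ and integrate over $h'$ under the product law of Theorem~\ref{thm:tv}. That theorem then gives
\[
S_K(\eps^*;f)=S_K(\eps(\widetilde\theta);Jf)+o_P(1).
\]
For fixed $(h,h')$, let $\mathrm{Rem}_n(h,h')$ be the remainder in Lemma~\ref{lem:stab} for the function $Jf$, with $K_n$ computed from $\theta_{n,h'}$. It tends to zero in probability. Use \eqref{eq:mix} with $\Xi_n=\min\{1,|\mathrm{Rem}_n|\}$. Bounded convergence on balls and tightness of $D_n$ show that $\mathrm{Rem}_n(\widetilde h,\check h)\toP0$. Hence
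\[
S_K(\eps^*;f)=\xi_n(CJf)-\widetilde h^\top\langle\alpha,CJf\rangle_B+o_P(1).
\]
For $f=\pi_t$ the middle term vanishes, since $\langle q,CJ\pi_t\rangle_B=\langle p,\pi_t\rangle=0$. This is the stated expansion.

For the weak convergence, let $T_n(t)=S_K(\eps^*;\one_t)$ be the polygonal partial sum process. Then
\begin{equation}\label{eq:linear}
V_n^*(t)=T_n(t)-\langle\one_t,p\rangle^\top\Big(p(1)T_n(1)-\int p'\,T_n\,\dd s\Big).
\end{equation}
This is a bounded linear map on $C([0,1])$, and it takes $W$ to $V$. So (i) and Donsker's theorem show that $V_n^*$ converges weakly to $V$. In the setting of Lemma~\ref{lem:J}(ii) we have $CJ=U\ell$, so $V_n^*(t)-X_n(t)\toP0$ for each $t$, by \eqref{eq:Xexp}. Both processes have continuous weak limits, and the convergence is therefore uniform.

(iii) Under the product law and given $k$, all $G_j$ and $G_j^*$ are Gamma$(k,1)$. Bernstein's inequality and a union bound show that they all equal $k+O_P(\sqrt{k\log k})$, uniformly in $j$. Theorem~\ref{thm:tv} transfers this to the actual block sums. Finally, $K/n$ and $N_n(1)/n$ both tend to $b$ in probability.

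\subsection*{Proof of Corollary~\ref{cor:main}}
Part (i) is immediate from Theorem~\ref{thm:main}(i). For (ii), maximal coupling allows us to assume that $\eps^*$ has law $\nu$ and is independent of $K$. By \citet{kmt}, i.i.d.\ variables with mean zero, variance one and a moment generating function finite near zero can be constructed together with a Brownian motion $W$ so that their $j$th partial sum is $W(j)+O(\log j)$ almost surely. Apply this to the $1-\eps_i^*$, independently of $K$. The oscillations of $W$ on the unit intervals in $[0,K]$ are uniformly $O_P(\sqrt{\log n})$. Hence
\[
\sup_{t\le1}|T_n(t)-K^{-1/2}W(Kt)|=O_P(n^{-1/2}\log n).
\]
The process $K^{-1/2}W(K\,\cdot)$ is a standard Brownian motion, and \eqref{eq:linear} gives the upper bound.

For the lower bound, note that $\max_{i\le K}\eps_i^*=\log K+O_P(1)$. By \eqref{eq:linear}, the largest absolute increment of $V_n^*$ over the intervals $[(i-1)/K,i/K]$ is $(1+o_P(1))K^{-1/2}\log K$. By L\'evy's modulus of continuity, all increments of any copy of $V$ over intervals of length at most $2/(nb)$ are uniformly $O_P(n^{-1/2}\sqrt{\log n})$. So in any coupling the uniform distance is at least $(\frac12+o_P(1))K^{-1/2}\log K$.

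\section*{Appendix B: Discussion of the Conditions of Theorem~\ref{thm:whole}}

\subsection*{Assumption A4 implies the lower bound}
Assumption A4(ii) of CKL implies that $U\ell\one_t$ has bounded variation for each $t<1$. So $U\ell\psi$ is essentially bounded for every $\psi$ in the space $\mathcal S$ of step functions that vanish near $1$.

The space $(U-I)\ell\mathcal S$ is dense in the finite-dimensional range of $U-I$, and hence equals it. That range contains $(U-I)\ell p_1=q_1-\ell$. So there is $\psi\in\mathcal S$ with $\ell(1-\psi)=q_1-U\ell\psi$. Since $q_1$ is bounded by \eqref{eq:lip}, $\ell$ is essentially bounded on some interval $(S,1]$.

By \citet{hobby}, for any finitely many integrable functions on $[0,S]$ there is a step function with values $\pm1$ whose product with each of them integrates to zero. Choose such a function $\psi$ for $v_1\sqrt\beta,\dots,v_m\sqrt\beta$, and extend it by zero. Every $R_{v_j}$ fixes $\ell\psi$, so $\ell\psi=U\ell\psi$ is essentially bounded. Thus $\ell$ is essentially bounded on $[0,S]$ as well, and $\operatorname{ess\,inf}\beta>0$.

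\subsection*{The lower bound cannot be omitted in case (a)}
Let $m=1$, $\theta_0=1$ and $\delta=n^{-1/4}$. Consider the Poisson model with $\lambda_{n,\theta}(0)=n\theta$ and
\[
\lambda_{n,\theta}(t)=n\theta\big(t^2+\delta\one_{(\delta,2\delta]}(t)\big),\qquad 0<t\le1.
\]
Assumptions A1--A3 hold and $\beta$ is positive everywhere, with $\beta(t)=t^2$ for $t>0$. The operator $U$ is defined, with $v_1(t)=\sqrt3-1/t$. In case (a), $X_n(t)=\widehat\theta^{-1/2}\int U\ell\one_t\,\dd\widehat W_n$. Since $n^{-1}\int v_1^2\lambda_n\,\dd t$ is bounded, $\int v_1\,\dd\widehat W_n=O_P(1)$, and so
\[
X_n(2\delta)-X_n(\delta)=(n\widehat\theta)^{-1/2}\int_\delta^{2\delta}t^{-1}\,\dd M_n(t)+o_P(1).
\]
The integral divided by $\sqrt n$ has variance $\delta+\frac12$ and jumps of size at most $n^{-1/4}$. The increment therefore converges in law to $\mathcal N(0,\frac12)$, although $\delta\to0$. Hence $X_n$ has no continuous weak limit. In case (b), Theorem~\ref{thm:whole} does apply to this model.

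\subsection*{It is not enough that $\widehat U$ be defined}
Let $m=1$ and $\theta_0=1$, and write $p_2(t)=\sqrt{12}(t-\frac12)$. Take a smooth function $c$ with compact support in $(0,1)$, with $\int c\,\dd t=0$ and $\|c\|=1$. Put $c_x(t)=x^{-2}c(t/x^4)$ for $0<|x|<1$. For $\theta$ near $1$, consider the Poisson model
\[
\lambda_{n,\theta}=n\rho_\theta^2,\qquad\rho_\theta(t)=\theta+\int_0^{\theta-1}x^6\big(p_2(t)+c_x(t)\big)\,\dd x.
\]
The function $x^4c(t/x^4)$ has bounded continuous $x$-derivatives up to order two. So A1--A3 hold, with $\beta=1$ and $q=\ell p_1=1$. In particular, $U$ is not defined.

Now put $x=\widehat\theta-1$, so that $\sqrt n\,x$ is asymptotically $\mathcal N(0,\frac14)$. With probability tending to one, $x\ne0$ and $\widehat U$ is defined. Indeed, $\partial_\theta\rho_{\widehat\theta}=1+x^6(p_2+c_x)$ has norm $1+O(x^{12})$. The reflection vector is thus a nonzero multiple of $\widehat\ell u$, where $u=p_2+c_x+\eta$ with a constant $\eta=O(x^6)$. Consequently
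\[
X_n(t)=\int_0^t\widehat\ell\,\dd\widehat W_n-\frac{2\langle u,\one_t\rangle}{\|u\|^2}\int u\widehat\ell\,\dd\widehat W_n.
\]
Since $\|c_x\|=1$ and $\int|c_x|\,\dd t=O(x^2)$, we have $\|u\|^2\toP2$ and $\langle u,\one_t\rangle\toP\langle p_2,\one_t\rangle$ uniformly in $t$. The interval $[0,x^4]$ has length $O_P(n^{-2})$, so it contains no event with probability tending to one. Hence $\int c_x\widehat\ell\,\dd\widehat W_n=O_P(\sqrt n\,x^2)=o_P(1)$. By \eqref{eq:plug}, $X_n$ converges weakly to
\[
V(t)-\langle p_2,\one_t\rangle\int p_2\,\dd V.
\]
At $t=\frac12$ this limit has variance $\frac1{16}$, whereas $V(\frac12)$ has variance $\frac14$. So $X_n$ converges to the wrong process.

Theorem~\ref{thm:main} applies to both examples, through Lemma~\ref{lem:J}(i).

\end{document}
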